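\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\WW}{\mathbb W_1}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\DD}{\mathsf D}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Optimal averaging rates with partially dissipative coefficients]{Optimal averaging rates for time-inhomogeneous multi-scale SDEs with Lipschitz and partially dissipative coefficients}
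\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider slow-fast stochastic differential equations whose coefficients oscillate in time and are only Lipschitz continuous in the slow variable, and whose fast drift is dissipative only at large distances. Sun, Wang and Xie proved strong and weak averaging principles for such systems, with strong order at most $1/6$ and with no weak order. Under the same regularity and dissipativity assumptions, we prove that the slow component follows the time-dependent averaged equation with strong order $1/2$ and, for non-degenerate slow noise, with weak order $1$. Both orders are optimal. We also find the sharp strong order of convergence to the autonomous averaged equation, and give necessary and sufficient conditions for the strong and the weak averaging principle. The weak order comes from a bound, uniform in the scale parameter, on the Fisher information of the joint law in the slow direction.
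\end{abstract}

\maketitle
\tableofcontents

\section{Background and main results}

\subsection{Background}
When some variables of a system relax much faster than the quantities of interest, one usually replaces them by their statistical equilibrium. For stochastic differential equations (SDEs) this reduction is justified by the averaging principle of Khasminskii \cite{K68}. Its accuracy is measured in powers of the ratio $\ep$ of the two time scales. For autonomous systems with smooth coefficients, the strong error is of order $\ep^{1/2}$ and the weak error is of order $\ep$; see \cite{B22,L10}. We ask whether these orders persist, without smoothness, for
\begin{equation}\label{sys}
\left\{\begin{aligned}
dX^\ep_t&=b(t/\ep,X^\ep_t,Y^\ep_t)\,dt+\sigma(t/\ep,X^\ep_t,Y^\ep_t)\,dW^1_t,&&X^\ep_0=x_0\in\RR^n,\\
dY^\ep_t&=\ep^{-1}f(t/\ep,X^\ep_t,Y^\ep_t)\,dt+\ep^{-1/2}\,dW^2_t,&&Y^\ep_0=y_0\in\RR^m.
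\end{aligned}\right.
\end{equation}
Here the coefficients are Borel measurable, and $W^1,W^2$ are independent Brownian motions in $\RR^d$ and $\RR^m$, with natural filtration $(\mathscr F_t)$.

The usual route to sharp rates is the Poisson equation with a parameter \cite{PV03}, whose solution has to be differentiated twice in the slow variable. R\"ockner, Sun and Xie \cite{RSX19} combined it with mollification. For an autonomous fast motion, bounded coefficients that are $\alpha$-H\"older in the slow variable, and uniformly elliptic noises, they obtained the strong order $(\alpha\wedge1)/2$ and the weak order $(\alpha/2)\wedge1$; see also \cite{RX21}. For Lipschitz coefficients this gives the weak order $1/2$, and we know of no better result for coupled systems, even in the autonomous case.

Fast motions with periodic or almost periodic coefficients were treated in \cite{CL17,U21,W13}. Sun, Wang and Xie \cite{SWX24} obtained the optimal orders for time-dependent fast coefficients that are uniformly dissipative and have bounded derivatives up to third order. Su and Wang \cite{SW26} recently proved strong rates in the presence of stable noises, again under uniform dissipativity.

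The closest work is \cite{SWX25}, where Sun, Wang and Xie study \eqref{sys} with Lipschitz slow coefficients and a partially dissipative fast drift. They prove a strong and a weak averaging principle. Their strong error bound is at best $C\ep^{1/6}$ in $L^2$, and their weak result carries no rate. We work in their setting and obtain the orders $1/2$ and $1$.

\subsection{Main results}
We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, $\jb x=(1+|x|^2)^{1/2}$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Put $a=\sigma\sigma^*$. The first two assumptions are those of \cite{SWX25}, and they are in force throughout.

\begin{assumption}\label{A1}
There is $C_0>0$ such that, for all values of the arguments,
\begin{gather*}
|b(t,x,y)-b(t,x',y')|+|\sigma(t,x,y)-\sigma(t,x',y')|\le C_0(|x-x'|+|y-y'|),\\
|b(t,x,y)|\le C_0(1+|x|+|y|),\qquad|\sigma(t,x,y)|\le C_0(1+|x|).
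\end{gather*}
\end{assumption}

\begin{assumption}\label{A2}
There are $K,r_0>0$ such that, with $\kappa(r)=C_01_{\{r\le r_0\}}-K1_{\{r>r_0\}}$,
\[
\langle f(t,x,y)-f(t,x',y'),y-y'\rangle\le\kappa(|y-y'|)|y-y'|^2+C_0|x-x'||y-y'|,
\]
and $|f(t,x,0)|\le C_0(1+|x|)$. Moreover, $f(t,\cdot,\cdot)$ is continuous, and $\sup_{|x|+|y|\le R}|f(t,x,y)|$ is locally integrable in $t$ for every $R$.
\end{assumption}

The last sentence is the standing hypothesis of the well-posedness theorem \cite[Theorem 3.1.1]{LR15} on which \cite{SWX25} relies. No growth rate in $y$ is imposed on $f$. Letting $y'\to y$ shows that $f$ is $C_0$-Lipschitz in $x$.

Extend $f$ to $t<0$ in any way that preserves \ref{A2}, and let $P^x_{s,t}$ be the transition operators of the frozen equation $dY_t=f(t,x,Y_t)\,dt+dB_t$. The limits $\mu^x_t=\lim_{s\to-\infty}\delta_yP^x_{s,t}$ form an evolution system of measures in the sense of \cite{DR06}. Set
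\[
\bar b(t,x)=\int b(t,x,y)\,\mu^x_t(dy),\qquad\bar a(t,x)=\int a(t,x,y)\,\mu^x_t(dy),
\]
and, whenever the limits exist,
\begin{equation}\label{cesaro}
\bar b_\infty(x)=\lim_{L\to\infty}\frac1L\int_0^L\bar b(t,x)\,dt,\qquad
\bar a_\infty(x)=\lim_{L\to\infty}\frac1L\int_0^L\bar a(t,x)\,dt.
\end{equation}
There are four averaged equations, all started at $x_0$:
\begin{align*}
d\bar X^\ep_t&=\bar b(t/\ep,\bar X^\ep_t)\,dt+\sigma(t/\ep,\bar X^\ep_t)\,dW^1_t,&
d\bar X_t&=\bar b_\infty(\bar X_t)\,dt+\bar\sigma(\bar X_t)\,dW^1_t,\\
dZ^\ep_t&=\bar b(t/\ep,Z^\ep_t)\,dt+\bar a^{1/2}(t/\ep,Z^\ep_t)\,d\bar W_t,&
dZ_t&=\bar b_\infty(Z_t)\,dt+\bar a_\infty^{1/2}(Z_t)\,d\bar W_t.
\end{align*}
The first line is used when $\sigma$ does not depend on $y$, with $\bar\sigma$ specified below. In the second line $\bar W$ is a Brownian motion in $\RR^n$.

The remaining assumptions also come from \cite{SWX25}. In them $\phi_i\ge0$ tends to zero at infinity, $\phi_2$ is locally integrable, and the bounds hold for all $t\ge0$, $L>0$, $x$ and $y$.

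\begin{assumption}\label{A3}
There are functions $\hat b,\bar f$ and a number $k_0\ge0$ such that
\begin{gather*}
\Big|\frac1L\int_t^{t+L}b(s,x,y)\,ds-\hat b(x,y)\Big|\le\phi_1(L)(1+|x|+|y|),\\
|f(t,x,y)-\bar f(x,y)|\le\phi_2(t)(1+|x|+|y|^{k_0}).
\end{gather*}
\end{assumption}

\begin{assumption}\label{A4}
$\sigma=\sigma(t,x)$, and $L^{-1}\int_t^{t+L}|\sigma(s,x)-\bar\sigma(x)|^2ds\le\phi_3(L)\jb x^2$ for some function $\bar\sigma$.
\end{assumption}

\begin{assumption}\label{A5}
$\big|L^{-1}\int_t^{t+L}a(s,x,y)\,ds-\Sigma(x,y)\big|\le\phi_4(L)\jb x^2$ for some function $\Sigma$.
\end{assumption}

\begin{assumption}\label{A6}
$a(t,x,y)\ge\lambda I$ for some $\lambda>0$.
\end{assumption}

Under \ref{A3}, let $\mu^x_\infty$ be the invariant measure associated with the drift $\bar f(x,\cdot)$. Then $\bar b_\infty(x)=\int\hat b(x,y)\mu^x_\infty(dy)$, and $\bar a_\infty(x)=\int\Sigma(x,y)\mu^x_\infty(dy)$ if \ref{A5} holds too; see \eqref{muinf}. So $\bar X$ and $Z$ are the limits found in \cite{SWX25}.

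In the theorems, $T>0$ is fixed and $\ep,\delta\in(0,1]$ are arbitrary. The constant $C$ depends only on $T,x_0,y_0,p$, the dimensions and the constants in the assumptions.

\begin{theorem}[Strong averaging principle]\label{T1}
Suppose that \ref{A1} and \ref{A2} hold and that $\sigma=\sigma(t,x)$. Then, for every $p\ge2$,
\begin{equation}\label{S1}
\Big\|\sup_{t\le T}|X^\ep_t-\bar X^\ep_t|\Big\|_p\le C\ep^{1/2}.
\end{equation}
If \ref{A3} and \ref{A4} also hold, then, with $\phi_1^*(L)=L^{-1}\sup_{0<l\le L}l\phi_1(l)$,
\begin{equation}\label{S2}
\Big\|\sup_{t\le T}|X^\ep_t-\bar X_t|\Big\|_2\le C\Big(\ep^{1/2}+\delta+\phi_1^*(\delta/\ep)+\phi_3(\delta/\ep)^{1/2}+\ep\int_0^{T/\ep}\phi_2(s)\,ds\Big).
\end{equation}
\end{theorem}

\begin{theorem}[Weak averaging principle]\label{T2}
Suppose that \ref{A1}, \ref{A2} and \ref{A6} hold. Then, for every $\varphi\in C^3_b(\RR^n)$,
\begin{equation}\label{W1}
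\sup_{t\le T}|\EE\varphi(X^\ep_t)-\EE\varphi(Z^\ep_t)|\le C\|\varphi\|_{C^3_b}\,\ep.
\end{equation}
If \ref{A3} and \ref{A5} also hold, then
\begin{equation}\label{W2}
\sup_{t\le T}|\EE\varphi(X^\ep_t)-\EE\varphi(Z_t)|\le C\|\varphi\|_{C^3_b}\Big(\ep+\delta+\phi_1(\delta/\ep)+\phi_4(\delta/\ep)+\ep\int_0^{T/\ep}\phi_2(s)\,ds\Big).
\end{equation}
\end{theorem}

Conditions of the type \eqref{cesaro} are classical as sufficient conditions for averaging. For \eqref{sys} they are also necessary.

\begin{theorem}[Criterion for averaging]\label{T3}
Suppose that \ref{A1} and \ref{A2} hold.
\begin{itemize}
\item[(1)] As $\ep\to0$, $X^\ep$ converges in law in $C([0,T];\RR^n)$ for every $(x_0,y_0)$ if and only if both limits in \eqref{cesaro} exist for every $x$. In that case the equation for $Z$ has a unique strong solution, and $Z$ is the limit.
\item[(2)] Let $\sigma=\sigma(t,x)$. Then $X^\ep$ converges in $L^2(\Omega;C([0,T];\RR^n))$ for every $(x_0,y_0)$ if and only if, for every $x$, $\bar b_\infty(x)$ exists and $L^{-1}\int_0^L|\sigma(t,x)-\bar\sigma(x)|^2dt\to0$ for some matrix $\bar\sigma(x)$. In that case the limit is $\bar X$.
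\end{itemize}
\end{theorem}

\begin{remark}\label{R1}
(a) Theorem \ref{T3} contains \cite[Theorems 1.1 and 1.2]{SWX25}. It needs neither the convergence of $f$ nor the non-degeneracy of $\sigma$.

(b) Let $\phi_1(L)=CL^{-\alpha_1}$, $\phi_2(L)=C(1+L)^{-\alpha_2}$ and $\phi_3(L)=CL^{-2\alpha_3}$, where $\alpha_1\le1$ and $\alpha_3\le1/2$. Optimizing \eqref{S2} in $\delta$ gives the strong order
\begin{equation}\label{order}
\min\Big\{\frac12,\ \frac{\alpha_1}{1+\alpha_1},\ \alpha_2,\ \frac{\alpha_3}{1+\alpha_3}\Big\}.
\end{equation}
The bound in \cite{SWX25} gives $\min\{1/6,\alpha_1/2,\alpha_2/2,\alpha_3/2\}$.

(c) For autonomous systems, $Z^\ep=Z$. For time-periodic systems, the strong order $1/2$ (when $\sigma=\sigma(x)$) and the weak order $1$ (under \ref{A6}) also hold for the limits $\bar X$ and $Z$; see Remarks \ref{per1} and \ref{per2}.

(d) We do not claim that the dependence on $\phi_1$ and $\phi_4$ in \eqref{W2} is optimal. Also, the fast noise is additive, as in \cite{SWX25}, whereas \cite{RSX19,SWX24} allow multiplicative fast noise.
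\end{remark}

The following examples show that \eqref{S1}, \eqref{W1} and the order \eqref{order} cannot be improved. In all of them $x_0=0$, $y_0=0$, $m=d=1$, and $f=-y$ unless stated otherwise.
\begin{itemize}
\item[(i)] Let $n=1$, $b=y$ and $\sigma=1$. Then $X^\ep_1-W^1_1=\sqrt\ep\,W^2_1-\ep Y^\ep_1$ is a centred Gaussian variable, independent of $W^1$, with variance asymptotic to $\ep$. So the strong error is of order $\ep^{1/2}$, and the weak error for $\varphi=\cos$ is of order $\ep$.

\item[(ii)] Let $n=2$, $b=(y,|x_1|)$ and $\sigma=0$, so that $Z^\ep=0$. The second coordinate of $\ep^{-1/2}X^\ep_1$ tends to $\int_0^1|W^2_s|\,ds$ in every $L^p$. The weak error for $\varphi=\sin x_2$ is therefore of order $\ep^{1/2}$, and \ref{A6} cannot be dropped from \eqref{W1}.

\item[(iii)] Let $n=1$, $b=y$, $\sigma=0$ and $f=-y+(1+t)^{-\alpha}$ with $0<\alpha<1$. Then $\bar X=0$ and $\EE X^\ep_1\asymp\ep^\alpha$.

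\item[(iv)] Fix $\alpha\in(0,1]$. Put $\ep_j=2^{-j}$, $L_j=\ep_j^{-1/(1+\alpha)}$ and $\eta_j=\ep_jL_j=L_j^{-\alpha}$. Define $g(t,z)=0$ for $t<1$, and
\[
g(t,z)=j^{-2}(\eta_j-|z-\ep_jt|)_+\qquad\text{for }2^{j-1}\le t<2^j,\ j\ge1.
\]
For fixed $z$, the $j$-th piece is non-zero for a time at most $2L_j$. Hence, for $i\in\{1,2\}$ with $i\alpha\le1$,
\[
\int_t^{t+L}g(s,z)^i\,ds\le\sum_jj^{-2}L_j^{-i\alpha}\min\{L,2L_j\}\le CL^{1-i\alpha}.
\]
On the other hand, $g(s/\ep_j,s)=j^{-2}\eta_j$ for $s\in[1/2,1)$. Take $n=2$. The choice $b=(1,g(t,x_1))$, $\sigma=0$ gives $\phi_1(L)=CL^{-\alpha}$. For $\alpha\le1/2$, the choice $b=(1,0)$, $\sigma=(0,g(t,x_1))^*$ gives $\phi_3(L)=CL^{-2\alpha}$. In both cases $\bar X_t=(t,0)$, and $\|X^{\ep_j}_1-\bar X_1\|_2\ge\frac12j^{-2}\ep_j^{\alpha/(1+\alpha)}$.
\end{itemize}

\subsection{Approaches}
\subsubsection{\textbf{Strong averaging principle}}
We keep the two stages of \cite{SWX25}, passing first to $\bar X^\ep$ and then to $\bar X$, but treat each stage differently.

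\textbf{Step 1:} We freeze the whole path $\bar X^\ep$ rather than a value of the slow variable. This path is a function of $W^1$, so given $W^1$ it is merely a time dependence of the fast drift. The corresponding corrector is never differentiated in $x$, and its Lipschitz continuity in $y$ suffices.

\textbf{Step 2:} The paths of $\bar X$ move by $\delta^{1/2}$ in time $\delta$, but away from $t=0$ its law moves only by $O(\delta)$. We prove this for degenerate Lipschitz coefficients by rescaling time, an idea familiar from \cite{BC81}, and by a Gaussian integration by parts. This is why $\delta$, and not $\delta^{1/2}$, appears in \eqref{S2}.

\subsubsection{\textbf{Weak averaging principle}}
The error formula contains two $x$-derivatives of a corrector that has only one. Mollifying at scale $\eta$ costs $\eta+\ep/\eta$, which leads to the order $1/2$. Instead, we move one derivative onto the joint density $\rho$ of $(X^\ep_t,Y^\ep_t)$.

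\textbf{Step 1:} We prove a time-uniform logarithmic Sobolev inequality for the frozen laws, and deduce that their logarithmic derivative in $x$ is sub-Gaussian. For invariant measures, such an inequality is proved by Monmarch\'e and Wang \cite{MW23}. The time-dependent versions in \cite{MRW24} assume a large diffusivity or a perturbative structure, neither of which is available here.

\textbf{Step 2:} We compute the entropy of $\rho$ relative to a measure built from the frozen laws. The singular part of the generator only dissipates this entropy, and we obtain a bound on $\int|\nabla_x\rho|^2/\rho$ that is uniform in $\ep$. Relative entropy has been used for model reduction in \cite{HNS20,LL10}. Here it serves as a regularity estimate.

\textbf{Step 3:} We combine this bound with an $L^p$ estimate for the third derivatives of the solution to the averaged Kolmogorov equation.

\medskip
Section \ref{s2} collects the estimates for the frozen equation. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively.

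\section{Preliminaries}\label{s2}
Let $\WW$ be the $L^1$-Wasserstein distance. For a probability measure $\nu$ and $g\ge0$, write $\Ent_\nu(g)=\nu(g\log g)-\nu(g)\log\nu(g)$. In this section, constants depend only on the dimensions, $C_0$, $K$ and $r_0$, unless indicated otherwise.

\subsection{Partially dissipative drifts and a priori estimates}
Let $\mathscr D$ be the class of Borel drifts $F(t,y)$ that are continuous in $y$, have $\sup_{|y|\le R}|F(t,y)|$ locally integrable in $t$, and satisfy
\[
\langle F(t,y)-F(t,y'),y-y'\rangle\le\kappa(|y-y'|)|y-y'|^2.
\]
For $F\in\mathscr D$, let $P_{s,t}$ be the transition operators of $dY_t=F(t,Y_t)\,dt+dB_t$.

\begin{lemma}\label{basic}
Let $F\in\mathscr D$, and let $dY_t=(F(t,Y_t)+e_t)\,dt+dB_t$, where $e$ is progressively measurable and locally integrable. There are $C,c,\beta>0$ such that the following hold for $s\le t$.
\begin{itemize}
\item[(1)] If $\hat Y$ solves the equation with $e=0$ and the same $B$, then $R_t=|Y_t-\hat Y_t|$ satisfies
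\[
R_t\le e^{C_0(t-s)}\Big(R_s+\int_s^t|e_r|\,dr\Big),\qquad R_t\le r_0+e^{-K(t-s)}R_s+\int_s^t|e_r|\,dr.
\]
\item[(2)] $\Lip(P_{s,t}\psi)\le Ce^{-\beta(t-s)}\Lip(\psi)$.
\item[(3)] $\WW\big(\mathrm{Law}(Y_t),\mathrm{Law}(Y_s)P_{s,t}\big)\le C\int_s^te^{-\beta(t-r)}\EE|e_r|\,dr$.
\item[(4)] If $\nu_t=N(y,\eta I)P_{s,t}$ with $y\in\RR^m$ and $\eta\in[0,1]$, then $\iint e^{c|z-z'|^2}\nu_t(dz)\nu_t(dz')\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) We have $R'\le\kappa(R)R+|e|$ almost everywhere. Apply Gronwall's inequality to $R$ and to $(R-r_0)_+$.

(2) This is Eberle's estimate \cite{E16}, in the time-dependent form of \cite[Lemma 2.1]{SWX25}. Under reflection coupling, the distance obeys $dR\le\kappa(R)R\,dt+2\,dB'$ until it vanishes, where $B'$ is a real Brownian motion. With $c_1=2C_0r_0$, the function $h(r)=1-e^{-c_1r}+c_1e^{-c_1r_0}r$ is comparable to $r$ and satisfies $2h''+\kappa(r)rh'\le-\beta h$.

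(3) Split $[s,t]$ into intervals $[t_k,t_{k+1}]$ of length at most $1$. Let $\hat Y^k$ be the unperturbed solution started from $Y_{t_k}$ at time $t_k$. For Lipschitz $\psi$,
\[
\EE\psi(Y_t)-\EE P_{s,t}\psi(Y_s)=\sum_k\EE\big[P_{t_{k+1},t}\psi(Y_{t_{k+1}})-P_{t_{k+1},t}\psi(\hat Y^k_{t_{k+1}})\big].
\]
Now use (1) and (2).

(4) Let $\Delta_t$ be the difference of two independent unperturbed solutions, and let $c=\min\{K/4,1/8\}$. By It\^o's formula, the drift of $e^{c|\Delta|^2}$ is at most $(C-cK|\Delta|^2)e^{c|\Delta|^2}\le C'-e^{c|\Delta|^2}$. Its initial expectation is at most $2^{m/2}$.
\end{proof}

Assumption \ref{A2} gives $\langle f(t,x,y),y\rangle\le-\frac K2|y|^2+C\jb x^2$. Together with It\^o's formula and Lemma \ref{basic}, this yields the following estimates; see \cite[Lemmas 2.1, 2.3 and 2.6]{SWX25}. For $p\ge2$,
\begin{equation}\label{erg}
\begin{gathered}
\WW(\delta_yP^x_{s,t},\mu^x_t)\le C(\jb x+|y|)e^{-\beta(t-s)},\qquad\WW(\mu^x_t,\mu^{x'}_t)\le C|x-x'|,\\
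P^x_{s,t}|\cdot|^p(y)\le C_p(\jb x+|y|)^p,\qquad\mu^x_t(|\cdot|^p)\le C_p\jb x^p,
\end{gathered}
\end{equation}
and, for $0\le s<t\le T$,
\begin{equation}\label{mom}
\Big\|\sup_{r\le T}|X^\ep_r|\Big\|_p+\|Y^\ep_t\|_p+\frac{\|X^\ep_t-X^\ep_s\|_p}{(t-s)^{1/2}}\le C_{p,T}(\jb{x_0}+|y_0|).
\end{equation}
In particular, uniformly in $t$,
\begin{equation}\label{adm}
|\bar b|\le C\jb x,\qquad|\nabla_x\bar b|\le C,\qquad|\bar a|\le C\jb x^2,\qquad|\nabla_x\bar a|\le C\jb x.
\end{equation}
The solutions of the averaged equations satisfy the same bounds as $X^\ep$ in \eqref{mom}.

Under \ref{A3}, the drift $\bar f$ satisfies \ref{A2}. Apply Lemma \ref{basic}(2) and (3), with $F=\bar f(x,\cdot)$ and $e=f-\bar f$, to the frozen process with initial law $\mu^x_0$. As in \cite[Lemma 3.3]{SWX25}, we get
\begin{equation}\label{muinf}
\WW(\mu^x_t,\mu^x_\infty)\le C_{k_0}\jb x^{k_0\vee1}\Big(e^{-\beta t}+\int_0^te^{-\beta(t-r)}\phi_2(r)\,dr\Big),\qquad t\ge0.
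\end{equation}

\subsection{Approximation by regular coefficients}
A function of time and space is called \emph{regular} if it is smooth, its pure time derivatives grow at most linearly in space, and all its derivatives involving a space variable are bounded.

\begin{lemma}\label{approx}
There are regular functions $f_j$, satisfying \ref{A2} with constants independent of $j$, such that $\int_{-R}^R\sup_{|x|+|y|\le R}|f_j-f|\,dt\to0$ for every $R$.
\end{lemma}

\begin{proof}
The map $M=C_0y-f$ is continuous and monotone in $y$. Let $J_j=(I+j^{-1}M)^{-1}$ be its resolvent in $y$, and let $M_j=M\circ J_j=j(I-J_j)$ be its Yosida approximation. Then $M_j$ is monotone and $j$-Lipschitz in $y$, $|M_j|\le|M|$, and $M_j\to M$ locally uniformly in $(x,y)$ for each $t$. Since resolvents are non-expansive, $J_j$ is $C_0/j$-Lipschitz in $x$. So $M_j$ is $C_0$-Lipschitz in $x$.

Write $\Delta$ for increments between two values of $y$. Then
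\[
\langle\Delta M_j,\Delta y\rangle=\langle\Delta M_j,\Delta J_j\rangle+j|\Delta y-\Delta J_j|^2.
\]
If $|\Delta J_j|>r_0$, this is at least $\frac{j(C_0+K)}{j+C_0+K}|\Delta y|^2$. If $|\Delta J_j|\le r_0$ and $|\Delta y|>2r_0$, it is at least $j|\Delta y|^2/4$. Thus, for large $j$, $C_0y-M_j$ satisfies \ref{A2} with $(K/2,2r_0)$ in place of $(K,r_0)$. Finally, convolve in $(t,x,y)$ with a mollifier of sufficiently small radius, at most $1/j$.
\end{proof}

We use two standard facts. First, suppose that SDE coefficients satisfy uniform local one-sided Lipschitz and growth conditions, and converge as in Lemma \ref{approx} (in $L^2(dt)$ for the diffusion coefficient). Then the solutions converge in probability, locally uniformly in time, by It\^o's formula and Gronwall's inequality. Second, an SDE with regular coefficients, bounded diffusion coefficient and non-degenerate Gaussian initial law has a positive density that is smooth in time, space and parameters. This follows from the Feynman--Kac formula for its Fokker--Planck equation.

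\subsection{A uniform logarithmic Sobolev inequality}
Let $F\in\mathscr D$ be regular. Lemma \ref{basic}(1) gives $|\nabla P_{s,t}\psi|\le e^{C_0(t-s)}P_{s,t}|\nabla\psi|$. By the Bakry--\'Emery interpolation, this implies, for $P=P_{s,t}$,
\begin{align}
&\Ent_{\delta_yP}(\psi^2)+\Var_{\delta_yP}(\psi)\le C_LP|\nabla\psi|^2(y)&&\text{if }t-s\le L,\label{local}\\
&|\nabla P\psi|\le C\|\psi\|_\infty,\qquad(P\psi(y))^2\le P\psi^2(y')\,e^{C|y-y'|^2}&&\text{if }t-s=1.\label{harnack}
\end{align}
See \cite[Sections 4.7, 5.5 and 5.6]{BGL14}. The proofs use only the gradient bound, so they apply to time-dependent drifts; cf.\ \cite{CM08}. With Lemma \ref{basic}(2) we obtain
\begin{equation}\label{TV}
\Lip(P_{s,t}\psi)\le Ce^{-\beta(t-s)}\|\psi\|_\infty,\qquad t-s\ge1.
\end{equation}

The next proof combines Wang's passage from a Harnack inequality to hyperboundedness \cite{W97} with a weak Poincar\'e inequality in the sense of \cite{RW01}.

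\begin{lemma}\label{LSI}
Let $F\in\mathscr D$ be regular and $\nu_t=N(y_0,\eta I)P_{0,t}$ with $\eta\in[0,1]$. Then, for all $t\ge0$ and all locally Lipschitz $\psi$,
\[
\Ent_{\nu_t}(\psi^2)\le C\nu_t(|\nabla\psi|^2).
\]
\end{lemma}

\begin{proof}
It is enough to consider bounded Lipschitz $\psi$. Put $\mathcal E(\psi)=\nu_t(|\nabla\psi|^2)$. Conditioning at time $s$ and using \eqref{local}, we have, for $P=P_{s,t}$ and $t-s\le L$,
\begin{equation}\label{split}
\Ent_{\nu_t}(\psi^2)\le C_L\mathcal E(\psi)+\Ent_{\nu_s}(P\psi^2),\qquad
\Var_{\nu_t}(\psi)\le C_L\mathcal E(\psi)+\Var_{\nu_s}(P\psi).
\end{equation}
Take $s=0$. The Gaussian logarithmic Sobolev inequality and the bound $|\nabla\sqrt{P\psi^2}|^2\le e^{2C_0t}P|\nabla\psi|^2$ prove the lemma on every bounded time interval. It remains to treat large $t$.

(i) Let $t-s=L\ge1$. Run two synchronously coupled solutions up to time $t-1$, and then apply \eqref{harnack}. By Lemma \ref{basic}(1),
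\[
(P\psi(y))^2\le C\,P\psi^2(y')\,e^{\gamma|y-y'|^2},\qquad\gamma=Ce^{-2KL}.
\]
Divide by the exponential, integrate over $y'$ with respect to $\nu_s$, and use Jensen's inequality. This gives $(P\psi(y))^2\le C\nu_t(\psi^2)\int e^{\gamma|y-y'|^2}\nu_s(dy')$. Fix $L$ with $2\gamma\le c$. By Lemma \ref{basic}(4), $P$ maps $L^2(\nu_t)$ into $L^4(\nu_s)$ with norm at most $C$.

The operator $P$ is also a contraction from $L^1(\nu_t)$ to $L^1(\nu_s)$. By the Riesz--Thorin theorem, for bounded $g\ge0$ and $\theta\in[0,1]$,
\[
\|Pg\|_{L^{1/(1-3\theta/4)}(\nu_s)}\le C^\theta\|g\|_{L^{1/(1-\theta/2)}(\nu_t)}.
\]
Equality holds at $\theta=0$. Differentiating there gives $\frac34\Ent_{\nu_s}(Pg)\le\frac12\Ent_{\nu_t}(g)+C\nu_t(g)$. Inserting this in \eqref{split}, we find
\begin{equation}\label{defect}
\Ent_{\nu_t}(\psi^2)\le C\mathcal E(\psi)+C\nu_t(\psi^2),\qquad t\ge L.
\end{equation}

(ii) By \eqref{split}, \eqref{TV} and Lemma \ref{basic}(4), for $t\ge L'\ge1$,
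\begin{equation}\label{weakP}
\Var_{\nu_t}(\psi)\le C_{L'}\mathcal E(\psi)+Ce^{-2\beta L'}\|\psi\|_\infty^2.
\end{equation}
Suppose that $\nu_t(\psi)=0$, $\nu_t(\psi^2)=1$ and $\mathcal E(\psi)\le1$. By \eqref{defect}, there is a constant $M$ such that $\nu_t(\psi^21_{\{|\psi|>M\}})\le1/4$. The truncation $\psi_M=(-M)\vee\psi\wedge M$ then has variance at least $1/4$. Choose $L'$ with $Ce^{-2\beta L'}M^2\le1/8$. Then \eqref{weakP}, applied to $\psi_M$, gives $\mathcal E(\psi)\ge1/(8C_{L'})$. Hence $\Var_{\nu_t}\le C\mathcal E$ for $t\ge L\vee L'$.

To conclude, use \eqref{defect} and Rothaus' inequality $\Ent_\nu(\psi^2)\le\Ent_\nu((\psi-\nu(\psi))^2)+2\Var_\nu(\psi)$; see \cite[Lemma 5.1.4]{BGL14}.
\end{proof}

\subsection{Dependence of the frozen laws on the slow variable}
Let $f$ be regular and $\eta\in(0,1]$. Put $\nu^x_t=N(y_0,\eta I)P^x_{0,t}$. Denote its density by $\nu(t,x,y)$, and set $S=\nabla_x\log\nu$. For smooth $\psi$ with bounded derivatives, Duhamel's formula gives
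\begin{equation}\label{duh}
\partial_{x_i}P^x_{s,t}\psi=\int_s^tP^x_{s,r}\big\langle\partial_{x_i}f(r,x,\cdot),\nabla P^x_{r,t}\psi\big\rangle\,dr.
\end{equation}

\begin{lemma}\label{score}
There are $\theta,C>0$ such that $\nu^x_t(e^{\theta|S|^2})\le C$ for all $t\ge0$ and $x$. Consequently, for every locally Lipschitz $g>0$,
\begin{equation}\label{form}
\nu^x_t(|S|^2g)\le C\nu^x_t\big(g+|\nabla g|^2/g\big).
\end{equation}
\end{lemma}

\begin{proof}
We adapt the argument of Otto and Villani \cite{OV00}. Let $g=g_0+\gamma$, where $0\le g_0\in C_c^\infty$ and $\gamma>0$. Put $g_r=P^x_{r,t}g$ and $E(r)=\Ent_{\nu^x_r}(g_r)$. Then $\nu^x_r(g_r)=\nu^x_t(g)$ and $E'(r)=\frac12\nu^x_r(|\nabla g_r|^2/g_r)$. Lemma \ref{LSI} gives $E\le CE'$, so $\sqrt{E'}\le C(\sqrt E)'$ wherever $E>0$. Where $E=0$, the function $g_r$ is constant and $E'=0$. By \eqref{duh} and the Cauchy--Schwarz inequality,
\[
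|\nu^x_t(S_ig_0)|=|\partial_{x_i}\nu^x_t(g)|\le C\int_0^t\big(\nu^x_t(g)E'(r)\big)^{1/2}dr\le C\big(\nu^x_t(g)\Ent_{\nu^x_t}(g)\big)^{1/2}.
\]
Let $\gamma\to0$, and let $g_0$ approximate the indicator of a bounded set $A\subset\{\pm S_i>u\}$ of positive measure, where $u>0$. We get $u\le C(-\log\nu^x_t(A))^{1/2}$. Hence $\nu^x_t(\pm S_i>u)\le e^{-u^2/C^2}$, which proves the first assertion. The second follows from Lemma \ref{LSI} and the entropy inequality
\[
\theta\nu^x_t(|S|^2g)\le\Ent_{\nu^x_t}(g)+\nu^x_t(g)\log\nu^x_t(e^{\theta|S|^2}).\qedhere
\]
\end{proof}

We return to general $f$. The next lemma shows that the equations for $Z^\ep$ and $Z$ are well posed, even without \ref{A6}.

\begin{lemma}\label{root}
The function $a^{1/2}$ is Lipschitz in $(x,y)$, uniformly in $t$. If $A$ is $\bar a(t,\cdot)$, or $\bar a_\infty$ when it exists, then $|A^{1/2}(x)-A^{1/2}(x')|\le C\jb x|x-x'|$.
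\end{lemma}

\begin{proof}
We use a weak form of an inequality of Araki and Yamagami \cite{AY81}. For bounded linear maps $\Lambda,\Lambda'$ from a Hilbert space to $\RR^n$,
\begin{equation}\label{AY}
|(\Lambda\Lambda^*)^{1/2}-(\Lambda'\Lambda'^*)^{1/2}|\le n\|\Lambda-\Lambda'\|_{\rm op}.
\end{equation}
Indeed, let $(e_i)$ and $(e_j')$ be orthonormal eigenbases of the two square roots, with eigenvalues $\lambda_i$ and $\lambda_j'$. In these bases the difference has entries $(\lambda_i-\lambda_j')\langle e_i,e_j'\rangle$, and
\[
|(\lambda_i^2-\lambda_j'^2)\langle e_i,e_j'\rangle|=\big|\big\langle e_i,[\Lambda(\Lambda-\Lambda')^*+(\Lambda-\Lambda')\Lambda'^*]e_j'\big\rangle\big|\le(\lambda_i+\lambda_j')\|\Lambda-\Lambda'\|_{\rm op}.
\]
Taking $\Lambda=\sigma(t,x,y)$ proves the first assertion.

For the second, let $\varpi$ be a point mass or the uniform distribution on $[0,L]$. Suppose first that $f$ is regular, and let $\nu(t,x,\cdot)$ be the density of $N(0,I)P^x_{s,t}$, where $s$ lies to the left of the support of $\varpi$. By Lemma \ref{score}, $\int|\nabla_x\sqrt\nu|^2dy\le C$. Therefore the maps
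\[
\Lambda_xh=\iint\sigma(t,x,y)h(t,y)\sqrt{\nu(t,x,y)}\,dy\,\varpi(dt),\qquad h\in L^2(\varpi\otimes dy;\RR^d),
\]
satisfy $\|\Lambda_x-\Lambda_{x'}\|_{\rm op}\le C\jb x|x-x'|$. Apply \eqref{AY}. Then remove the regularity by Lemma \ref{approx}, and let $s\to-\infty$, so that $\Lambda_x\Lambda_x^*$ tends to $\int\bar a(t,x)\varpi(dt)$. For $\bar a_\infty$, finally let $L\to\infty$.
\end{proof}

\section{Proof of the strong averaging principle}\label{s3}
We begin with a martingale approximation that requires no smoothness.

\begin{lemma}\label{mart}
Let $F,e,Y$ be as in Lemma \ref{basic}, with $Y_0=y_0$, and put $\nu_t=\delta_{y_0}P_{0,t}$. Let $\psi_t(y)$ be Borel in $(t,y)$ and $1$-Lipschitz in $y$. For every integer $N\ge1$ and $p\ge2$, there is a random variable $R$ with $\|R\|_p\le C_p\sqrt N$ such that
\[
\Big|\int_0^t[\psi_s(Y_s)-\nu_s(\psi_s)]\,ds\Big|\le R+C\int_0^t|e_s|\,ds,\qquad0\le t\le N.
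\]
The constants depend only on $m,C_0,K,r_0$ and $p$.
\end{lemma}

\begin{proof}
We may assume that $\nu_s(\psi_s)=0$. Put $U_s=\int_s^NP_{s,r}\psi_r\,dr$. Then $\nu_s(U_s)=0$, and $\Lip(U_s)\le C$ by Lemma \ref{basic}(2). Let $\hat Y^k$ be the unperturbed solution started from $Y_k$ at time $k$, and set
\[
D_k=\int_k^{k+1}\psi_s(\hat Y^k_s)\,ds+U_{k+1}(\hat Y^k_{k+1})-U_k(Y_k).
\]
By the Markov property, the $D_k$ are martingale differences. Lemma \ref{basic}(4), applied conditionally at time $k$, gives $\|D_k\|_p\le C_p$. Since $U_0(y_0)=0$, the first bound in Lemma \ref{basic}(1) yields
\[
\Big|\int_0^k\psi_s(Y_s)\,ds-\sum_{i<k}D_i+U_k(Y_k)\Big|\le C\int_0^k|e_s|\,ds.
\]
The second bound gives $|Y_s-\hat Y^0_s|\le r_0+\int_0^s|e_r|\,dr$. So the assertion holds with
\[
R=C+\max_{k<N}\Big|\sum_{i<k}D_i\Big|+\max_{k<N}\Big(|U_k(\hat Y^0_k)|+\int_k^{k+1}|\psi_s(\hat Y^0_s)|\,ds\Big).
\]
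By Burkholder's inequality, the first maximum has norm at most $C_p\sqrt N$. By Lemma \ref{basic}(4), each term in the second maximum has norm at most $C_p$, so that maximum has norm at most $C_pN^{1/p}$.
\end{proof}

\begin{proof}[Proof of \eqref{S1}]
Put $z_t=\bar X^\ep_{\ep t}$, $Y_t=Y^\ep_{\ep t}$ and $B_t=\ep^{-1/2}W^2_{\ep t}$, and condition on $W^1$. The path $z$ is then deterministic, while $B$ remains a Brownian motion. We apply Lemma \ref{mart} with $N=\lceil T/\ep\rceil$ and
\[
F(t,y)=f(t,z_t,y),\qquad e_t=f(t,X^\ep_{\ep t},Y_t)-f(t,z_t,Y_t),\qquad\psi_t(y)=C_0^{-1}b(t,z_t,y).
\]
Note that $|e_t|\le C_0|X^\ep_{\ep t}-\bar X^\ep_{\ep t}|$. For fixed $t$, Lemma \ref{basic}(3) with the drift $f(\cdot,z_t,\cdot)$, together with \eqref{erg}, gives
\[
\WW(\nu_t,\mu^{z_t}_t)\le C\int_0^te^{-\beta(t-r)}|z_r-z_t|\,dr+C(\jb{z_t}+|y_0|)e^{-\beta t}.
\]
Since $\|z_r-z_t\|_p\le C\sqrt{\ep(t-r)}$, the left side has $L^p$ norm at most $C(\sqrt\ep+e^{-\beta t})$. Put
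\[
R^\ep=C_0\ep R+C_0\ep\int_0^{T/\ep}\WW(\nu_t,\mu^{z_t}_t)\,dt.
\]
Then $\|R^\ep\|_p\le C\sqrt\ep$. Returning to the original time scale and using \ref{A1}, we obtain, for $t\le T$,
\[
\Big|\int_0^t\big[b(s/\ep,X^\ep_s,Y^\ep_s)-\bar b(s/\ep,\bar X^\ep_s)\big]ds\Big|\le R^\ep+C\int_0^t|X^\ep_s-\bar X^\ep_s|\,ds.
\]
This inequality holds almost surely, so the conditioning can now be dropped. Estimate $\int[\sigma(s/\ep,X^\ep_s)-\sigma(s/\ep,\bar X^\ep_s)]\,dW^1_s$ by the Burkholder--Davis--Gundy inequality in the filtration $(\mathscr F_t)$. Gronwall's inequality then gives \eqref{S1}.
\end{proof}

We turn to the passage from $\bar X^\ep$ to $\bar X$. The coefficients $\bar b_\infty$ and $\bar\sigma$ are Lipschitz, being limits of averages of uniformly Lipschitz functions. Let $\bar X^x$ be the solution started at $x$, and let $Q_t$ be its semigroup.

\begin{lemma}\label{dt}
Suppose in addition that $\bar b_\infty$ and $\bar\sigma$ are smooth with bounded derivatives. For $t\in(0,T+1]$ and $x\in\RR^n$, there is a random vector $R$ with $\|R\|_2\le C\jb x$ such that
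\[
\partial_tQ_t\psi(x)=\frac1{2t}\EE\Big[\psi(\bar X^x_t)\Big(\frac{|W^1_t|^2}t-d\Big)\Big]+\EE\big\langle\nabla\psi(\bar X^x_t),R\big\rangle
\]
for all smooth $\psi$ with derivatives of polynomial growth. Here $C$ depends only on $T$, the dimensions, and the Lipschitz and growth constants of the coefficients.
\end{lemma}

\begin{proof}
Write $W=W^1$, and evaluate all coefficients at $\bar X^x_s$. The solution with coefficients $(\theta\bar b_\infty,\sqrt\theta\,\bar\sigma)$ has, at time $t$, the law of $\bar X^x_{\theta t}$. Differentiating at $\theta=1$ gives $t\,\partial_tQ_t\psi(x)=\EE\langle\nabla\psi(\bar X^x_t),\xi_t\rangle$, where
\[
d\xi_s=(\nabla\bar b_\infty\,\xi_s+\bar b_\infty)\,ds+(\nabla\bar\sigma\,\xi_s+\tfrac12\bar\sigma)\,dW_s,\qquad\xi_0=0.
\]
We have $\|\xi_s\|_2+\|\bar X^x_s-x\|_4\le C\jb x\sqrt s$. Hence $\|\xi_t-\frac12\bar\sigma(x)W_t\|_2\le C\jb xt$.

Let $\zeta^j$ be the derivative of $\bar X^x$ in the Cameron--Martin direction $s\mapsto se_j/t$. It solves
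\[
d\zeta^j_s=(\nabla\bar b_\infty\,\zeta^j_s+t^{-1}\bar\sigma e_j)\,ds+\nabla\bar\sigma\,\zeta^j_s\,dW_s,\qquad\zeta^j_0=0.
\]
Thus $\|\zeta^j_s\|_4\le C\jb x$ for $s\le t$, and $\|\zeta^j_t-\bar\sigma(x)e_j\|_4\le C\jb x\sqrt t$. Let $W_{t,j}$ be the $j$-th coordinate of $W_t$. Gaussian integration by parts, applied to $\psi(\bar X^x_t)W_{t,j}$, gives
\[
\EE\big[\langle\nabla\psi(\bar X^x_t),\zeta^j_t\rangle W_{t,j}\big]=\EE\big[\psi(\bar X^x_t)(W_{t,j}^2/t-1)\big].
\]
The lemma follows with $R=t^{-1}\big(\xi_t-\frac12\sum_j\zeta^j_tW_{t,j}\big)$.
\end{proof}

\begin{lemma}\label{osc}
Let $g(t,x)$ be Borel, vector-valued and $1$-Lipschitz in $x$. Let $\delta\in(0,1]$ and $\omega\ge0$.
\begin{itemize}
\item[(1)] If $|\int_s^tg(r,x)\,dr|\le\omega\delta\jb x$ whenever $0\le t-s\le\delta$, then
\[
\Big\|\sup_{t\le T}\Big|\int_0^tg(s,\bar X_s)\,ds\Big|\,\Big\|_2\le C(\delta+\omega).
\]
\item[(2)] If $\int_s^{s+\delta}|g(r,x)|^2dr\le\omega^2\delta\jb x^2$ for all $s$, then $\EE\int_0^T|g(s,\bar X_s)|^2ds\le C(\delta+\omega)^2$.
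\end{itemize}
\end{lemma}

\begin{proof}
By mollification in $x$, we may assume that $g$, $\bar b_\infty$ and $\bar\sigma$ are smooth in $x$ with bounded derivatives. Put $I_k=[k\delta,(k+1)\delta)$ and $N=\lceil T/\delta\rceil$.

(1) Write $g=g_1+g_2$, where $g_1(s,x)$ is the mean of $g(\cdot,x)$ over the interval $I_k$ containing $s$. Since $|g_1|\le\omega\jb x$, its contribution is at most $C\omega$. The primitive $G(t,x)=\int_0^tg_2(s,x)\,ds$ vanishes at the times $k\delta$, and satisfies $|G|\le2\omega\delta\jb x$ and $\Lip(G(t,\cdot))\le2\delta$. Integrals of $g_2(s,\bar X_s)$ over part of one $I_k$ are at most $C(\delta+\omega)\sup_{s\le T+1}\jb{\bar X_s}$. So it suffices to bound the partial sums of
\[
\xi_k=\int_{I_k}g_2(s,\bar X_s)\,ds=\int_{I_k}[g_2(s,\bar X_s)-g_2(s,\bar X_{k\delta})]\,ds,\qquad k<N.
\]
The second expression shows that $\|\xi_k\|_2\le C\delta^{3/2}$.

Let $\EE_i$ denote conditional expectation given $\mathscr F_{(i\vee0)\delta}$. For $1\le j\le k$ and $s_0=(k-j)\delta$, integration by parts in $s$ gives
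\[
\EE_{k-j}\xi_k=-\int_{I_k}\partial_tQ_t\big[G(s,\cdot)\big](\bar X_{s_0})\Big|_{t=s-s_0}ds.
\]
By Lemma \ref{dt}, $|\partial_tQ_t[G(s,\cdot)](x)|\le C\jb x(\delta+\omega\delta/t)$. Hence
\begin{equation}\label{mix}
\|\EE_{k-j}\xi_k\|_2\le C(\delta^2+\omega\delta/j).
\end{equation}

We conclude by a dyadic decomposition of the kind used for mixingales \cite{M75} and in stochastic sewing \cite{Le20}:
\[
\xi_k=(\xi_k-\EE_{k-1}\xi_k)+\sum_{l\ge0:\,2^l\le N}(\EE_{k-2^l}-\EE_{k-2^{l+1}})\xi_k+\EE\xi_k.
\]
The first terms form two martingale difference sequences, according to the parity of $k$. By Doob's inequality they contribute at most $C\sqrt N\delta^{3/2}\le C\delta$. For fixed $l$, the middle terms vanish when $k\le2^l$, and they form a martingale difference sequence along each residue class modulo $2^l$. By \eqref{mix}, their total contribution is at most
\[
C\sum_{2^l\le N}2^l\sqrt{N2^{-l}}\,(\delta^2+\omega\delta2^{-l})\le C(N\delta^2+\sqrt N\omega\delta)\le C(\delta+\omega).
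\]
Finally, \eqref{mix} with $j=k$ gives $\sum_{k<N}|\EE\xi_k|\le C(\delta+\omega)$.

(2) Fix $s$ and put $\chi(t)=\EE|g(s,\bar X_t)|^2$. Lemma \ref{dt}, with $\psi=|g(s,\cdot)|^2\ge0$, gives
\[
\chi'(t)\ge-\frac d{2t}\chi(t)-C\sqrt{\chi(t)}.
\]
Thus $(t^{d/4}\sqrt\chi)'\ge-Ct^{d/4}$; to justify this at zeros of $\chi$, first add a positive constant to $\chi$. If $s\in I_k$ with $k\ge1$, then $(k+1)\delta\le2s$, and so
\[
\EE|g(s,\bar X_s)|^2\le C\EE|g(s,\bar X_{(k+1)\delta})|^2+C\delta^2.
\]
Integrating over $I_k$ gives at most $C\delta(\omega^2+\delta^2)$. On $I_0$, we use $\EE|g(s,\bar X_s)|^2\le2|g(s,x_0)|^2+C\delta$. Summing over $k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{S2}]
By Gronwall's inequality,
\begin{equation}\label{gron}
\begin{split}
\Big\|\sup_{t\le T}|\bar X^\ep_t-\bar X_t|\Big\|_2\le{}&C\Big\|\sup_{t\le T}\Big|\int_0^t[\bar b(s/\ep,\bar X_s)-\bar b_\infty(\bar X_s)]\,ds\Big|\,\Big\|_2\\
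&+C\Big(\EE\int_0^T|\sigma(s/\ep,\bar X_s)-\bar\sigma(\bar X_s)|^2ds\Big)^{1/2}.
\end{split}
\end{equation}
By \ref{A4} and Lemma \ref{osc}(2), the last term is at most $C(\delta+\phi_3(\delta/\ep)^{1/2})$. For the first term, write
\[
\bar b(t,x)-\bar b_\infty(x)=\int b(t,x,y)(\mu^x_t-\mu^x_\infty)(dy)+\int[b(t,x,y)-\hat b(x,y)]\,\mu^x_\infty(dy).
\]
By \eqref{muinf}, the first integral contributes at most $C\ep(1+\int_0^{T/\ep}\phi_2)$. The second integral is Lipschitz in $x$. By \ref{A3}, a constant multiple of it, evaluated at $t=s/\ep$, satisfies the hypothesis of Lemma \ref{osc}(1) with $\omega=\phi_1^*(\delta/\ep)$. Combining these bounds with \eqref{S1} proves \eqref{S2}.
\end{proof}

\begin{remark}\label{per1}
Suppose that $b$ and $f$ have a common period in $t$, that $f$ is extended periodically, and that $\sigma=\sigma(x)$. Then $\bar b$ is periodic, so Lemma \ref{osc}(1) applies to $\bar b(s/\ep,x)-\bar b_\infty(x)$ with $\delta=\sqrt\ep$ and $\omega=C\sqrt\ep$. By \eqref{gron} and \eqref{S1}, $X^\ep$ converges to $\bar X$ with strong order $1/2$.
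\end{remark}

\section{Proof of the weak averaging principle}\label{s4}
In this section \ref{A6} is assumed. We compare $X^\ep$ with a general diffusion
\[
d\tilde Z_t=\tilde b(t,\tilde Z_t)\,dt+\tilde a^{1/2}(t,\tilde Z_t)\,d\bar W_t,\qquad\tilde Z_0=x_0,
\]
where $(\tilde b,\tilde a)$ satisfies the bounds \eqref{adm}, and $\tilde a$ is symmetric with $\tilde a\ge\lambda I$. Put
\[
c=(b,a/2),\qquad\bar c=(\bar b,\bar a/2),\qquad\tilde c=(\tilde b,\tilde a/2),\qquad\DD u=(\nabla_xu,\nabla_x^2u).
\]
The generator of \eqref{sys} is $\mathcal L=\mathcal A+\ep^{-1}\mathcal B$, where $\mathcal A=c\cdot\DD$ and $\mathcal B=\frac12\Delta_y+f\cdot\nabla_y$, with coefficients evaluated at time $t/\ep$. The generator of $\tilde Z$ is $\tilde{\mathcal A}=\tilde c\cdot\DD$. Fix $\ell\ge6$, and define the seminorm
\[
[g]_\delta=\sum_{k=1}^{\lfloor T/\delta\rfloor}\sup_x\jb x^{-\ell}\Big|\int_{(k-1)\delta}^{k\delta}g(s,x)\,ds\Big|.
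\]

\begin{proposition}\label{main}
For all $\ep,\delta\in(0,1]$, $\tau\le T$ and $\|\varphi\|_{C^3_b}\le1$,
\[
|\EE\varphi(X^\ep_\tau)-\EE\varphi(\tilde Z_\tau)|\le C\big(\ep+\delta+[\bar c(\cdot/\ep,\cdot)-\tilde c]_\delta\big).
\]
The constant depends on $\tilde c$ only through the bounds above, and it may depend on $\ell$.
\end{proposition}

We may assume that $\ep$ is smaller than a fixed constant. We first work under the following additional hypotheses, which are removed at the end.
\begin{itemize}
\item[(R)] The functions $b,\sigma,f,\tilde b,\tilde a$ are regular, $\tilde a$ is bounded, $\varphi\in C_b^\infty$, and $|\sigma|\le C\ep^{-1/4}$. The initial value $(X^\ep_0,Y^\ep_0)$ is independent of the noise and has law $N(x_0,\ep^4I)\otimes N(y_0,\eta I)$, where $\eta\in(0,1]$.
\end{itemize}
No constant below depends on $\eta$ or on the additional derivative bounds in (R), unless we say so.

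Let $\rho(t,x,y)$ be the density of $(X^\ep_t,Y^\ep_t)$, let $\bar\rho=\int\rho\,dy$, and put
\[
\mathcal I(t)=\iint\frac{|\nabla_x\rho|^2}\rho\,dx\,dy,\qquad V=\jb x+|y|.
\]
By \eqref{mom}, $\iint V^j\rho\le C_j$ for every $j$. Fix $p=4n+8$, and let $q$ be the exponent conjugate to $p/4=n+2$. The Cauchy--Schwarz inequality gives $\int|\nabla\bar\rho|^2/\bar\rho\le\mathcal I$. So the Gagliardo--Nirenberg inequality for $\sqrt{\bar\rho}$ yields
\begin{equation}\label{GN}
\|\bar\rho(t)\|_{L^q}\le C\mathcal I(t)^{n/(2n+4)}\le C(1+\mathcal I(t))^{1/2}.
\end{equation}

\subsection{The Fisher information in the slow direction}
\begin{lemma}\label{fisher}
Under {\rm(R)}, $\int_0^Tt^{1/4}\mathcal I(t)\,dt\le C$.
\end{lemma}

\begin{proof}
Let $w$ be the probability density proportional to $e^{-\jb x}$. With $\nu$ and $S$ as in Lemma \ref{score}, put
\[
\pi(t,x,y)=w(x)\nu(t/\ep,x,y),\qquad h=\rho/\pi.
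\]
Unlabelled integrals in this proof are taken over $\RR^n\times\RR^m$, and $S$ is evaluated at time $t/\ep$. We have $\partial_t\rho=\mathcal L^*\rho$ and $\partial_t\pi=\ep^{-1}\mathcal B^*\pi$. Also $\mathcal A^*\pi=\dv_x(J\pi)$, where
\[
J=\tfrac12\dv_xa+\tfrac12a(\nabla\log w+S)-b.
\]
By \ref{A1} and \ref{A6},
\begin{equation}\label{J}
\langle a^{-1}J,J\rangle\le CV^2+|a||S|^2.
\end{equation}

(i) We first derive the entropy inequality. For $k\ge1$, let $\Theta_k(r)=r\log r$ for $r\le k$, and $\Theta_k(r)=r(1+\log k)-k$ for $r>k$. Put $h_k=h\wedge k$, so that $h\Theta_k'(h)-\Theta_k(h)=h_k$. The chain rule gives, in the sense of distributions,
\begin{equation}\label{ident}
\partial_t(\Theta_k(h)\pi)=\mathcal L^*(\Theta_k(h)\pi)-\frac{\langle a\nabla_xh_k,\nabla_xh_k\rangle+\ep^{-1}|\nabla_yh_k|^2}{2h_k}\,\pi+h_k\dv_x(J\pi).
\end{equation}
Define
\[
H^k=\int\Theta_k(h)\pi,\qquad I^k_x=\int\frac{\langle a\nabla_xh_k,\nabla_xh_k\rangle}{h_k}\pi,\qquad I^k_y=\int\frac{|\nabla_yh_k|^2}{h_k}\pi.
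\]
Let $H,I_x,I_y$ be their increasing limits as $k\to\infty$. By Jensen's inequality, $H^k\ge0$.

Let $\vartheta>0$ be a non-decreasing $C^1$ function of time. Test \eqref{ident} against $\vartheta\chi_R$, where $\chi_R=\chi(\cdot/R)$ is a standard cut-off on $\RR^{n+m}$. In the last term, integrate by parts and use
\[
|\langle\nabla_xh_k,J\rangle|\le\frac{\langle a\nabla_xh_k,\nabla_xh_k\rangle}{4h_k}+h_k\langle a^{-1}J,J\rangle.
\]
The terms containing derivatives of $\chi_R$ vanish as $R\to\infty$. Indeed, $|\Theta_k(h)|\pi\le C_k(\rho+\pi)$, the functions $\mathcal L\chi_R$ tend to zero boundedly under (R), and $\int h_k|J|\pi\le k\int|J|\pi$ is bounded in time. Thus, for $t\le T$,
\begin{equation}\label{ent1}
\vartheta H^k\Big|_0^t+\int_0^t\vartheta\Big(\frac{I^k_x}4+\frac{I^k_y}{2\ep}\Big)ds\le\int_0^t\Big(\vartheta'H^k+\vartheta\int h_k\langle a^{-1}J,J\rangle\pi\Big)ds.
\end{equation}
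The right side is finite, by \eqref{J}, Lemma \ref{score} and the bound $h_k\le k$.

Now apply \eqref{form} to $h_k(t,x,\cdot)$ for each $x$. Since $h_k\pi\le\rho$ and $|a|\le C\min\{\jb x^2,\ep^{-1/2}\}$, we obtain
\[
\int h_k\langle a^{-1}J,J\rangle\pi\le C\int V^2\rho+C\ep^{-1/2}I^k_y.
\]
For small $\ep$, the last term is absorbed by the left side of \eqref{ent1}. Letting $k\to\infty$, we get
\begin{equation}\label{ent2}
\vartheta(t)H(t)+\frac14\int_0^t\vartheta\Big(I_x+\frac{I_y}\ep\Big)ds\le\vartheta(0)H(0)+\int_0^t(\vartheta'H+C\vartheta)\,ds.
\end{equation}
At time zero, $h=\bar\rho/w$, so $H(0)\le C\log(1/\ep)$. The choice $\vartheta=1$ shows that $H$ is bounded and that $I_x,I_y$ are integrable on $[0,T]$, with bounds that still depend on $\ep$.

(ii) We remove this dependence by a weight in time. Since $\nabla_x\log\rho=\nabla_x\log h+S+\nabla\log w$, the bound \eqref{form} gives
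\begin{equation}\label{II}
\mathcal I\le C(1+I_x+I_y).
\end{equation}
Moreover,
\[
H=\int_{\RR^n}\bar\rho\log\frac{\bar\rho}w\,dx+\int_{\RR^n}\Ent_{\nu^x_{t/\ep}}\big(h(t,x,\cdot)\big)\,w(x)\,dx.
\]
By Jensen's inequality, $\int\bar\rho\log\bar\rho\,dx\le(n+2)\log\|\bar\rho\|_{L^q}$. Hence \eqref{GN} and Lemma \ref{LSI} give, for every $\gamma>0$,
\[
H\le C+\frac n2\log(1+\mathcal I)+CI_y\le C+\frac n2\big(\gamma(1+\mathcal I)+|\log\gamma|\big)+CI_y.
\]
Take $\vartheta(s)=(s+\sqrt\ep)^{1/4}$ and $\gamma=\gamma_0(s+\sqrt\ep)$. Then $\vartheta'\gamma=\gamma_0\vartheta/4$ and $\vartheta'\le\vartheta/(4\sqrt\ep)$. By \eqref{II}, if $\gamma_0$ is a small constant and $\ep$ is small,
\[
\vartheta'H\le\frac\vartheta8\Big(I_x+\frac{I_y}\ep\Big)+C\vartheta+C\vartheta'\big(1+|\log(s+\sqrt\ep)|\big).
\]
The last two terms have integrals over $[0,T]$ that are bounded uniformly in $\ep$. Also $\vartheta(0)H(0)\le C\ep^{1/8}\log(1/\ep)\le C$. So \eqref{ent2} yields $\int_0^T\vartheta(I_x+I_y/\ep)\,ds\le C$, and \eqref{II} completes the proof.
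\end{proof}

\subsection{The Kolmogorov equation and the corrector}
Let $u$ solve $\partial_tu+\tilde{\mathcal A}u=0$ on $[0,\tau]\times\RR^n$, with $u(\tau)=\varphi$. Under (R), $u$ is smooth with bounded space derivatives, $|u|\le1$, and $u(0,x_0)=\EE\varphi(\tilde Z_\tau)$. Put $U=|\DD u|+|\nabla^3u|$.

\begin{lemma}\label{kolm}
Under {\rm(R)}, there is $N$, depending only on $n$, such that
\[
|\DD u(t,x)|\le C\jb x^N,\qquad\|\jb x^{-N}U\|_{L^p((0,\tau)\times\RR^n)}\le C.
\]
\end{lemma}

\begin{proof}
(i) Let $v$ be smooth and compactly supported in space, with $v(\tau)=0$ and $\partial_tv+\frac12A(t):\nabla^2v=g$. Suppose that $A(t)\ge\lambda I$ is bounded. Then, with norms over $(0,\tau)\times\RR^n$,
\begin{equation}\label{CZ}
\|\nabla^2v\|_{L^p}+\|\nabla v\|_{L^\infty}\le C\|g\|_{L^p},
\end{equation}
where $C$ does not depend on the upper bound of $A$. This independence is an observation of Krylov and Priola \cite{KP17}. To see it, put $\Xi_t=\int_0^t(A(s)-\lambda I)^{1/2}d\bar W_s$. Then
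\[
v(t,x)=-\EE\int_t^\tau\big(e^{\lambda(s-t)\Delta/2}g(s,\cdot)\big)(x+\Xi_s-\Xi_t)\,ds.
\]
For each path $\Xi$, the integral is a translate of the heat potential of $g(s,\cdot+\Xi_s)$. So \eqref{CZ} follows from the $L^p$ estimate for the heat equation, the bound $\|\nabla e^{t\Delta}g\|_{L^\infty}\le Ct^{-1/2-n/(2p)}\|g\|_{L^p}$, and $p>n+2$.

(ii) Now let $v=u-\varphi$ and $z\in\RR^n$. Put $r_z=\gamma/\jb z$, where $\gamma\le1/2$. Choose a cut-off $\zeta$ that equals $1$ on $B(z,r_z)$, is supported in $B(z,2r_z)$, and satisfies $|\nabla^j\zeta|\le Cr_z^{-j}$. Then $\tilde v=\zeta v$ solves $\partial_t\tilde v+\frac12\tilde a(t,z):\nabla^2\tilde v=g$, where
\[
g=\tfrac12(\tilde a(t,z)-\tilde a):\nabla^2\tilde v+\langle\tilde a\nabla\zeta,\nabla v\rangle+\tfrac12v\,\tilde a:\nabla^2\zeta-\zeta(\tilde b\cdot\nabla v+\tilde{\mathcal A}\varphi).
\]
By \eqref{adm}, we have on $B(z,2r_z)$
\[
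|\nabla g|\le C\gamma|\nabla^3\tilde v|+C_\gamma\jb z^5(1+|v|+|\DD v|).
\]
Apply \eqref{CZ} to $\nabla\tilde v$, and fix $\gamma$ so small that the first term is absorbed. Put $M_z=\|\nabla^3v\|_{L^p((0,\tau)\times B(z,1))}$. Since $|v|\le2$, interpolation on $B(z,1)$ gives, for all $\theta\in(0,1]$,
\begin{equation}\label{loc}
\|\nabla^3v\|_{L^p((0,\tau)\times B(z,r_z))}+\sup_{t\le\tau}|\nabla^2v(t,z)|\le C\jb z^5(\theta M_z+\theta^{-2}).
\end{equation}
Cover $B(z,1)$ by $C\jb z^n$ balls $B(z',r_{z'})$ with $|z'-z|\le1$. Since $n\le p$,
\[
M_z\le C\jb z^6\Big(\theta\sup_{|z'-z|\le1}M_{z'}+\theta^{-2}\Big).
\]
The quantity $M=\sup_z\jb z^{-18}M_z$ is finite by (R). Taking $\theta$ to be a small multiple of $\jb z^{-6}$ gives $M\le M/2+C$. So $M_z\le C\jb z^{18}$. Now \eqref{loc} bounds $\nabla^2v$ polynomially, and interpolation with $|v|\le2$ bounds $\nabla v$. Summing over unit balls gives the weighted $L^p$ estimate.
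\end{proof}

Put $c^\nu(t,x)=\int c(t/\ep,x,y)\,\nu^x_{t/\ep}(dy)$. By Lemma \ref{basic}(3) and \eqref{erg}, $|c^\nu|\le C\jb x^2$ and $|\nabla_xc^\nu|\le C\jb x$. Define the corrector
\[
\Phi(t,x,y)=\int_t^\tau\big[P^x_{t/\ep,s/\ep}\,c(s/\ep,x,\cdot)(y)-c^\nu(s,x)\big]ds.
\]
Under (R), $\Phi$ is smooth, its derivatives have polynomial growth, and $(\partial_t+\ep^{-1}\mathcal B)\Phi=c^\nu-c$.

\begin{lemma}\label{corr}
Under {\rm(R)}, $|\Phi|+|\nabla_x\Phi|\le C\ep V^2$.
\end{lemma}

\begin{proof}
We use the fast time scale. For $0\le t\le s$, put $D_{t,s}\chi=P^x_{t,s}\chi(y)-\nu^x_s(\chi)$. Since $\nu^x_s=\nu^x_tP^x_{t,s}$, Lemma \ref{basic}(2) and \eqref{TV} give
\[
|D_{t,s}\chi|\le CVe^{-\beta(s-t)}\min\{\Lip(\chi),\|\chi\|_\infty\}.
\]
Let $\psi=c(s,x,\cdot)$. Then $\Lip(\psi)+\|\partial_{x_i}\psi\|_\infty\le C\jb x$, and so $|D_{t,s}\psi|\le CV^2e^{-\beta(s-t)}$. Next put $\chi_r=\langle\partial_{x_i}f(r,x,\cdot),\nabla P^x_{r,s}\psi\rangle$, so that $\|\chi_r\|_\infty\le C\jb xe^{-\beta(s-r)}$. By \eqref{duh},
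\[
\partial_{x_i}(D_{t,s}\psi)=D_{t,s}(\partial_{x_i}\psi)+\int_t^sD_{t,r}\chi_r\,dr-\int_0^t\nu^x_r(\chi_r)\,dr.
\]
This is at most $CV^2(1+s-t)e^{-\beta(s-t)}$ in absolute value. Integrating in $s$ and returning to the slow time scale proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
\begin{proof}[Proof of Proposition \ref{main}]
(i) Assume (R). Write $c^\nu-\tilde c=g_1+g_2$. Here $g_1$ is the time average of $c^\nu-\tilde c$ on each interval $[(k-1)\delta,k\delta)$ with $k\le\lfloor T/\delta\rfloor$, and $g_1=0$ afterwards. Put $\Psi=\Phi-\int_0^tg_2(s,x)\,ds$. By Lemma \ref{corr},
\[
|\Psi|+|\nabla_x\Psi|\le C(\ep+\delta)V^2,\qquad(\partial_t+\ep^{-1}\mathcal B)\Psi=\tilde c-c+g_1.
\]
Since $(\partial_t+\mathcal L)u=(c-\tilde c)\cdot\DD u$, it follows that
\[
(\partial_t+\mathcal L)(u+\Psi\cdot\DD u)=g_1\cdot\DD u-\Psi\cdot\DD(\tilde{\mathcal A}u)+\mathcal A(\Psi\cdot\DD u).
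\]
Apply It\^o's formula on $[0,\tau]$ and take expectations. By Lemma \ref{kolm} and the moment bounds, the two boundary values of $\Psi\cdot\DD u$ contribute at most $C(\ep+\delta)$. The term $g_1\cdot\DD u$ contributes at most $C[c^\nu-\tilde c]_\delta$. Also $|\EE u(0,X^\ep_0)-u(0,x_0)|\le C\ep^2$.

In the second-order parts of the two remaining terms, integrate by parts once in $x$ against $\rho$. This is justified for almost every $t$, because the integrands grow polynomially, $\rho$ has all moments, and $\mathcal I(t)<\infty$. We have
\[
|\nabla\tilde{\mathcal A}u|\le CV^2U,\qquad|\nabla_x(\Psi\cdot\DD u)|\le C(\ep+\delta)V^2U.
\]
So these two terms contribute at most
\[
C(\ep+\delta)\int_0^\tau\!\iint V^4U(\rho+|\nabla_x\rho|)\,dx\,dy\,dt.
\]
Put $\tilde U=\jb x^{-N}U$. By H\"older's inequality and \eqref{GN}, the inner double integral is at most
\[
(1+\mathcal I^{1/2})\Big(\iint V^{16}\jb x^{4N}\rho\Big)^{1/4}\Big(\int\tilde U^4\bar\rho\,dx\Big)^{1/4}\le C(1+\mathcal I)^{5/8}\|\tilde U(t)\|_{L^p}.
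\]
By H\"older's inequality in time, the integral of this over $[0,\tau]$ is at most
\[
C\Big(\int_0^Tt^{1/4}(1+\mathcal I)\,dt\Big)^{5/8}\Big(\int_0^\tau\|\tilde U(t)\|_{L^p}^8dt\Big)^{1/8}\Big(\int_0^Tt^{-5/8}dt\Big)^{1/4}.
\]
This is bounded, by Lemmas \ref{fisher} and \ref{kolm} and because $p\ge8$. Thus, under (R),
\begin{equation}\label{regcase}
|\EE\varphi(X^\ep_\tau)-\EE\varphi(\tilde Z_\tau)|\le C\big(\ep+\delta+[c^\nu-\tilde c]_\delta\big).
\end{equation}

(ii) We now remove (R). By Lemma \ref{root}, we may replace $\sigma$ by $a^{1/2}$. This preserves \ref{A1}, up to the constant, and does not change the law of the solution. Next replace $\sigma(t,x,y)$ by $\sigma(t,\Pi x,y)$, where $\Pi$ is the projection onto the ball of radius $\ep^{-1/4}$. By \eqref{mom}, this changes $\EE\varphi(X^\ep_\tau)$ by at most
\[
2\,\PP\Big(\sup_{t\le T}|X^\ep_t|\ge\ep^{-1/4}\Big)\le C\ep.
\]
It changes $\bar c$ only for $|x|>\ep^{-1/4}$. Since $\ell\ge6$, the seminorm changes by at most $C\ep$.

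To randomize the initial point, fix $x'$ and solve
\[
dX'_t=b(t/\ep,X'_t,Y^\ep_t)\,dt+\sigma(t/\ep,X'_t,Y^\ep_t)\,dW^1_t,\qquad X'_0=x'.
\]
Then $\|\sup_{t\le T}|X'_t-X^\ep_t|\|_2\le C|x'-x_0|$. The pair $(X',Y^\ep)$ solves \eqref{sys} from $(x',y_0)$, with $W^2$ shifted by a drift of size at most $C_0\ep^{-1/2}|X'_t-X^\ep_t|$. Use Girsanov's theorem, with the usual localization, and Pinsker's inequality. They show that the law of $(X',Y^\ep)$ on $[0,T]$ is within $C\ep^{-1/2}|x'-x_0|$, in total variation, of the law of the solution started at $(x',y_0)$. Hence drawing $X^\ep_0$ from $N(x_0,\ep^4I)$ changes $\EE\varphi(X^\ep_\tau)$ by at most $C\ep^{3/2}$.

Finally, keep $\ep$ and $\delta$ fixed. Approximate $f$ by Lemma \ref{approx}, and $b,\sigma,\tilde b,\varphi$ by convolution. Approximate $\tilde a$ by projecting $x$ onto large balls and then convolving, and let $\eta\to0$. Since $\sigma$ is now symmetric with $\sigma\ge\sqrt\lambda I$, convolution preserves \ref{A6}. The approximations satisfy (R) and the standing bounds with uniform constants, so \eqref{regcase} applies to them. The expectations on its left side converge. For each $x$, the functions $c^\nu(\cdot,x)$ converge in $L^1(0,T)$ to
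\[
c^0(t,x)=P^x_{0,t/\ep}\,c(t/\ep,x,\cdot)(y_0),
\]
and the approximations of $\tilde c(\cdot,x)$ converge in $L^1(0,T)$ as well. All these functions are $O(\jb x^2)$ and locally Lipschitz in $x$, uniformly along the approximation. So the seminorm in \eqref{regcase} converges to $[c^0-\tilde c]_\delta$. By \eqref{erg}, $|c^0(t,x)-\bar c(t/\ep,x)|\le C\jb x^2e^{-\beta t/\ep}$. Hence $[c^0-\bar c(\cdot/\ep,\cdot)]_\delta\le C\ep$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For \eqref{W1}, apply Proposition \ref{main} with $\tilde c=\bar c(\cdot/\ep,\cdot)$ and $\delta=\ep$. For \eqref{W2}, take $\tilde c=\bar c_\infty:=(\bar b_\infty,\bar a_\infty/2)$ and $\ell=k_0+6$. In the definition of $\bar c$, first replace $\mu^x_t$ by $\mu^x_\infty$, using \eqref{muinf}. Then apply \ref{A3} and \ref{A5} on each interval of length $\delta$. This gives
\[
[\bar c(\cdot/\ep,\cdot)-\bar c_\infty]_\delta\le C\Big(\ep+\ep\int_0^{T/\ep}\phi_2(s)\,ds+\phi_1(\delta/\ep)+\phi_4(\delta/\ep)\Big).\qedhere
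\]
\end{proof}

\begin{remark}\label{per2}
Suppose that $b,\sigma,f$ have a common period $\tau_0$ in $t$, and that $f$ is extended periodically. Then $[\bar c(\cdot/\ep,\cdot)-\bar c_\infty]_\delta=0$ for $\delta=\tau_0\ep$. So $X^\ep$ converges to $Z$ with weak order $1$.
\end{remark}

\section{Proof of the criterion for averaging}\label{s5}
We keep the notation $c,\bar c,\bar c_\infty,\DD$, but no longer assume \ref{A6}.

\begin{lemma}\label{short}
For $0\le s\le t\le T$,
\[
\Big|\EE\Big[\int_s^t\big(c(r/\ep,X^\ep_r,Y^\ep_r)-\bar c(r/\ep,X^\ep_s)\big)dr\,\Big|\,\mathscr F_s\Big]\Big|\le C(\jb{X^\ep_s}+|Y^\ep_s|)^2\big((t-s)^{3/2}+\ep\big).
\]
\end{lemma}

\begin{proof}
Condition on $(X^\ep_s,Y^\ep_s)=(x,y)$, and put $V=\jb x+|y|$. By \eqref{mom}, applied from time $s$, replacing $X^\ep_r$ by $x$ in $c$ costs at most $CV^2(r-s)^{1/2}$. By Lemma \ref{basic}(3) with $F=f(\cdot,x,\cdot)$, and by \eqref{erg}, the conditional law of $Y^\ep_r$ is within $CV((r-s)^{1/2}+e^{-\beta(r-s)/\ep})$ of $\mu^x_{r/\ep}$ in $\WW$. Since $c$ is $C\jb x$-Lipschitz in $y$, integrating in $r$ proves the lemma.
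\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Suppose that the limits \eqref{cesaro} exist. By \eqref{adm} and Lemma \ref{root}, the equation for $Z$ has locally Lipschitz coefficients of linear growth. So it has a unique strong solution, and its martingale problem is well posed. The laws of $X^\ep$ are tight by \eqref{mom}.

Let $\varphi\in C_c^\infty(\RR^n)$, and divide $[s,t]\subset[0,T]$ into intervals $[t_i,t_{i+1}]$ of equal length $\delta$. By It\^o's formula, Lemma \ref{short} and \eqref{mom},
\[
\EE\big[\varphi(X^\ep_{t_{i+1}})-\varphi(X^\ep_{t_i})\,\big|\,\mathscr F_{t_i}\big]=\DD\varphi(X^\ep_{t_i})\cdot\int_{t_i}^{t_{i+1}}\bar c(r/\ep,X^\ep_{t_i})\,dr+R_i,
\]
where $\EE|R_i|\le C_\varphi(\delta^{3/2}+\ep)$. By \eqref{cesaro} and \eqref{adm}, $\int_{t_i}^{t_{i+1}}\bar c(r/\ep,x)\,dr$ tends to $\delta\bar c_\infty(x)$, locally uniformly in $x$. Multiply by a bounded continuous functional of the path up to time $s$, sum over $i$, and take expectations. Let $\ep\to0$ along a convergent subsequence, and then let $\delta\to0$. We find that every limit point solves the martingale problem for $\bar c_\infty\cdot\DD$. Hence $X^\ep$ converges in law to $Z$.

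Conversely, suppose that $X^\ep$ converges in law. For $0<t\le T\wedge1$, Lemma \ref{short} and It\^o's isometry give
\begin{align*}
\EE(X^\ep_t-x_0)&=\int_0^t\bar b(r/\ep,x_0)\,dr+O(t^{3/2}+\ep),\\
\EE\big[(X^\ep_t-x_0)(X^\ep_t-x_0)^*\big]&=\int_0^t\bar a(r/\ep,x_0)\,dr+O(t^{3/2}+\ep).
\end{align*}
By \eqref{mom}, the left sides converge as $\ep\to0$. Therefore $A(L)=L^{-1}\int_0^L\bar c(r,x_0)\,dr$ satisfies
\[
\limsup_{L,L'\to\infty}|A(L)-A(L')|\le C\sqrt t.
\]
Letting $t\to0$ shows that the limits \eqref{cesaro} exist at $x_0$.

(2) Suppose that the stated conditions hold. Then $\bar b_\infty$ and $\bar\sigma$ are Lipschitz, and \eqref{gron} applies. If the path $\bar X$ is replaced by a step function, both integrals in \eqref{gron} tend to zero, the first uniformly in $t$. By the Lipschitz bounds, the same holds for every continuous path. Dominated convergence and \eqref{S1} now show that $X^\ep\to\bar X$ in $L^2(\Omega;C([0,T];\RR^n))$.

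Conversely, suppose that $X^\ep$ converges in this space for every initial point. By (1), $\bar b_\infty$ exists. Put $\varsigma_\ep(s)=\sigma(s/\ep,x_0)$. By \eqref{mom},
\[
\Big\|X^\ep_t-x_0-\int_0^t\varsigma_\ep(s)\,dW^1_s\Big\|_2\le Ct,\qquad t\le T\wedge1.
\]
By scaling and It\^o's isometry,
\[
\limsup_{\ep,\ep'\to0}\int_0^1|\varsigma_\ep-\varsigma_{\ep'}|^2ds=\frac1t\limsup_{\ep,\ep'\to0}\int_0^t|\varsigma_\ep-\varsigma_{\ep'}|^2ds\le Ct.
\]
Letting $t\to0$, we see that $\varsigma_\ep$ converges in $L^2(0,1)$ to some $\varsigma$. For each $\theta\in(0,1)$, the identity $\varsigma_\ep(\theta s)=\varsigma_{\ep/\theta}(s)$ gives $\int_0^\theta\varsigma\,ds=\theta\int_0^1\varsigma\,ds$. So $\varsigma$ equals a constant $\bar\sigma(x_0)$ almost everywhere, which is the required condition.
\end{proof}

\end{document}
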